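\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\aa{{\bf a}}
\def\bb{{\bf b}}
\def\cc{{\bf c}}
\def\ee{{\bf e}}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\tA{{\widetilde A}}
\def\tM{{\widetilde M}}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A Counting Proof for Characteristic Varieties]
{A Counting Proof of the Dimension Bound \\ for Characteristic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G.~G.~Smith on modules over the
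Weyl algebra $A_n(k)$ in characteristic zero: for any integer weights
whose associated graded algebra is commutative, no irreducible
component of a characteristic variety has dimension less than $n$.

The proof localizes Joseph's argument for Bernstein's inequality.
Truncating the Rees module at a general point of a $d$-dimensional
component produces vector spaces of dimension $O(r^{d+1})$ which carry
more than $r^{2n+1}$ linearly independent operators. Hence
$2n+1 \leq 2d+2$, and so $d \geq n$. The signs of the weights play no
role, and the argument needs no Gr\"obner bases, homological algebra,
or involutivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero system of linear partial differential equations in $n$
variables cannot have a small characteristic variety. Bernstein's
inequality~\cite{Be} says this about the largest component, and Joseph
found a proof of it which amounts to counting matrices;
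see~\cite[Section~9.4]{Co}. The corresponding statement for
\emph{every} component is normally derived from deeper results. For the
order filtration, it follows from the involutivity theorem of Sato,
Kawai and Kashiwara~\cite{SKK} and Gabber~\cite{Ga}. Smith~\cite{Sm}
extended it to weight filtrations, for which involutivity can fail. In
this form, it is used in the study of slopes of hypergeometric
systems~\cite[Theorem~3.2]{SW}. The aim of this paper is to show that
counting matrices suffices for Smith's theorem as well.

Let $A = A_n(k)$ be the Weyl algebra over a field $k$. Its generators
$x_1,\ldots,x_n,y_1,\ldots,y_n$ satisfy $[y_i,x_i]=1$, and all other
pairs of generators commute. Given
$(\uu,\vv) \in \ZZ^n \times \ZZ^n$, we filter $A$ by giving $x_i$ the
weight $u_i$ and $y_i$ the weight $v_i$. Suppose that the associated
graded algebra $\gr_{(\uu,\vv)}(A)$ is the commutative polynomial ring
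$S = k[\bar x_1,\ldots,\bar x_n,\bar y_1,\ldots,\bar y_n]$. A good
filtration on a finitely generated $A$-module $M$ then yields an
$S$-module $\gr(M)$, whose support in $\AA_k^{2n}$ is the characteristic
variety $\Ch_{(\uu,\vv)}(M)$. We prove the following result, which is
Theorem~1.1 of~\cite{Sm}.

\begin{theorem}[Smith] \label{main}
Assume that $k$ has characteristic zero and that
$(\uu,\vv) \in \ZZ^n \times \ZZ^n$ satisfies
$\gr_{(\uu,\vv)}(A) = S$. Then $\dim Z \geq n$ for each finitely
generated left $A$-module $M$ and each irreducible component $Z$ of
$\Ch_{(\uu,\vv)}(M)$.
\end{theorem}

\noindent Zero and negative weights are allowed, so the filtration may be
neither finite dimensional nor separated. Rather than working with its
pieces, we work with quotients of the Rees module which are supported
at a single point. These quotients are always finite dimensional, and
their growth sees only the components through that point.

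Smith deduces Theorem~\ref{main} from Bernstein's inequality and an
equidimensionality theorem for almost centralizing
extensions~\cite[Theorem~1.2]{Sm}. His approach to the latter goes
through Gelfand--Kirillov dimension, Gr\"obner bases and the Gr\"obner
fan. Equidimensionality can also be approached homologically, as in
Bj\"ork~\cite[Chapter~2]{Bj}, and Ardakov and
Wadsley~\cite[Section~7.4]{AW} bound all components for completed Weyl
algebras by first reducing to pure modules. We bypass
equidimensionality, and we do not reprove that second theorem of Smith.
Nor do we assume Bernstein's inequality, which is a special case of
Theorem~\ref{main}. Besides elementary commutative algebra, we quote
only the Hilbert--Samuel dimension theorem and the noetherian property
of enveloping algebras.

The ingredients of our proof have precedents. The commutator argument
in Lemma~\ref{joseph} is Joseph's, with the powers of the Rees parameter
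recorded; see~\cite{AHJ} for an axiomatic treatment of his method.
Lemma~\ref{artin-rees} follows the usual proof of the Artin--Rees lemma,
and results of this type for nilpotent Lie algebras are
classical~\cite[Section~4.2]{MR}. The closest earlier local argument
known to us is that of Losev~\cite[Section~3.1]{Lo}. He completes the
Rees module at a point of its support, but then obtains the dimension
bound from a formal version of Gabber's theorem. Ghahremani~\cite{Gh}
has given a different elementary proof of Bernstein's inequality over
power series rings, which concerns the dimension of the whole module.
Our contribution is to apply Joseph's count to the finite dimensional
truncations. This gives only $\dim Z \geq n - \frac12$, but dimensions
are integers.

Section~2 introduces the Rees module and its truncations at a point.
Section~3 proves three estimates for these truncations, and Section~4
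combines them to prove Theorem~\ref{main}.

\section{Filtrations and Rees Modules}

This section fixes the notation. From now on, $k$ has characteristic
zero, $\gr_{(\uu,\vv)}(A)=S$, and $M$ is a finitely generated left
$A$-module.

\subsection*{Weight filtrations}
The monomials $x^{\aa}y^{\bb}$ with $\aa,\bb \in \NN^n$ are a basis of
$A$. For $j \in \ZZ$, the space $F_jA$ is spanned by those with
$\uu\cdot\aa + \vv\cdot\bb \leq j$. Put $c_i = u_i+v_i$. Since $\bar x_i$
and $\bar y_i$ commute, $1 = [y_i,x_i]$ lies in $F_{c_i-1}A$, and
therefore $c_i \geq 1$.

We fix a {\sf good filtration} of $M$, that is, one of the form
$F_jM = \sum_{\ell} F_{j-w_\ell}A \cdot z_\ell$ for finitely many
generators $z_\ell$ of $M$ and integers $w_\ell$. The {\sf characteristic
variety} $\Ch_{(\uu,\vv)}(M)$ is the support of the finitely generated
$S$-module $\gr(M) = \bigoplus_j F_jM/F_{j-1}M$.

\subsection*{Rees modules}
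For a central indeterminate $t$, set
\[
\tA = \bigoplus_{j \in \ZZ} (F_jA)\, t^j \subseteq A[t,t^{-1}],
\qquad
\tM = \bigoplus_{j \in \ZZ} (F_jM)\, t^j \subseteq M[t,t^{-1}].
\]
The algebra $\tA$ is generated by $t$ and the elements $x_it^{u_i}$ and
$y_it^{v_i}$. The $\tA$-module $\tM$ is generated by the finitely many
elements $z_\ell t^{w_\ell}$. Multiplication by $t$ is injective on
$\tM$, and we have $\tA/t\tA = S$ and $\tM/t\tM = \gr(M)$.

\subsection*{Truncations at a point}
Let $P = (\alpha,\beta) \in k^n \times k^n$ be a point of
$\Ch_{(\uu,\vv)}(M)$, and let $\fn \subset S$ be its maximal ideal. We
center the generators of $\tA$ at $P$ by setting
\[
X_i = x_it^{u_i} - \alpha_i, \qquad Y_i = y_it^{v_i} - \beta_i .
\]
The set $G = \{t,X_1,\ldots,X_n,Y_1,\ldots,Y_n\}$ generates $\tA$. Its
elements commute in pairs, except that
\begin{equation} \label{relation}
[Y_i,X_i] = t^{c_i}.
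\end{equation}
Let $\fm$ be the two-sided ideal of $\tA$ generated by $G$. Then $\fm^j$
is spanned by the words in $G$ of length at least $j$, and its image in
$S$ is $\fn^j$. For $j \geq 1$, the $j$-th {\sf truncation} is the
$\tA$-module
\[
V_j = \tM / \fm^j \tM .
\]
By construction, we have
\begin{equation} \label{fiber}
t^jV_j = 0 \qquad \text{and} \qquad V_j/tV_j = \gr(M)/\fn^j\gr(M).
\end{equation}
Since $P$ is in the support of $\gr(M)$, Nakayama's lemma gives
$V_1 \neq 0$.

\section{Finite Dimensional Quotients}

In this section, we show that the $V_j$ are small, that high powers of
$t$ nevertheless act nontrivially on them, and that this forces many
operators to be independent.

The first estimate uses the Hilbert--Samuel theorem
\cite[Theorem~13.4]{Ma} in the following form. If $N$ is a finitely
generated $S$-module whose support contains $P$ then, for large $j$,
$\dim_k N/\fn^jN$ is a polynomial in $j$. Its degree is the largest
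dimension of a component of the support passing through $P$.

\begin{lemma} \label{upper}
If $d$ is the largest dimension of a component of $\Ch_{(\uu,\vv)}(M)$
through $P$, then $\dim_k V_j = O(j^{d+1})$.
\end{lemma}

\begin{proof}
The chain
$V_j \supseteq tV_j \supseteq \cdots \supseteq t^jV_j = 0$ has $j$
successive quotients, each a homomorphic image of $V_j/tV_j$. By
\eqref{fiber} and the Hilbert--Samuel theorem, the latter has dimension
$O(j^d)$.
\end{proof}

For the second estimate, recall that the enveloping algebra of a finite
dimensional Lie algebra is left noetherian~\cite[Corollary~1.7.4]{MR}.

\begin{lemma} \label{artin-rees}
There is an integer $C \geq 1$ such that $t^eV_{Ce+1} \neq 0$ for all
$e \geq 0$.
\end{lemma}

\begin{proof}
Let $s$ be another central indeterminate. The algebra
$B = \bigoplus_{j \geq 0} \fm^js^j \subseteq \tA[s]$ is generated by the
finite set $G \cup sG$. By \eqref{relation}, the commutator of any two
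of these generators is central. The generators and their commutators
therefore span a finite dimensional Lie algebra $\fg$. As a quotient of
$U(\fg)$, the algebra $B$ is left noetherian.

The $B$-module $\bigoplus_{j \geq 0} (\fm^j\tM)s^j$ is generated by any
set of generators of $\tM$, so it is noetherian. Hence its graded
submodule $\bigoplus_{j \geq 0} (t\tM \cap \fm^j\tM)s^j$ is generated in
degrees at most $C$, for some $C \geq 1$. For all $j \geq 0$, this gives
\[
t\tM \cap \fm^{j+C}\tM
= \sum_{\ell=0}^{C} \fm^{j+C-\ell}\big(t\tM \cap \fm^{\ell}\tM\big)
\subseteq t\,\fm^j\tM .
\]
Since $t$ is injective on $\tM$, we conclude that $z \notin \fm^j\tM$
implies $tz \notin \fm^{j+C}\tM$. Because $V_1 \neq 0$, we may start with
some $z \notin \fm\tM$. Iterating, we obtain
$t^ez \notin \fm^{Ce+1}\tM$.
\end{proof}

\begin{example}
Take $n=1$, $(\uu,\vv) = (0,1)$ and $M = k[x]$ with its generator $1$ in
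degree zero, and let $P$ be the origin. Then $\tM = k[x,t]$, with $X$
acting as $x$ and $Y$ as $t\,\partial/\partial x$. The monomials
$x^at^e$ with $a+2e<j$ form a basis of $V_j$. Thus $\dim_k V_j$ grows like
$j^2/4$, and the least constant in Lemma~\ref{artin-rees} is $C=2$.
\end{example}

The last estimate is our version of Joseph's argument. Set
$q = 1 + 2(c_1+\cdots+c_n)$.

\begin{lemma} \label{joseph}
Let $V$ be an $\tA$-module on which $t$ is nilpotent, and let $r \geq 0$
be an integer with $t^{qr}V \neq 0$. Then the $(r+1)^{2n+1}$ monomials
$t^eX^{\aa}Y^{\bb}$ with all exponents at most $r$ are linearly
independent in $\End_k(V)$.
\end{lemma}

\begin{proof}
Write a nontrivial relation in $\End_k(V)$ as
\[
\sum_{\aa,\bb} p_{\aa,\bb}(t)\, X^{\aa}Y^{\bb} = 0,
\]
where the polynomials $p_{\aa,\bb}$ have degree at most $r$. Choose
$(\aa,\bb)$ with $p_{\aa,\bb} \neq 0$ and $|\aa|+|\bb|$ as large as
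possible. By \eqref{relation}, commutators act on these expressions as
multiples of partial derivatives:
\[
[Y_i, X^{\aa}Y^{\bb}] = a_i t^{c_i} X^{\aa-\ee_i}Y^{\bb},
\qquad
[X^{\aa}Y^{\bb}, X_i] = b_i t^{c_i} X^{\aa}Y^{\bb-\ee_i},
\]
where $\ee_i$ is the $i$-th unit vector. For each $i$, apply
$[Y_i,\,\cdot\,]$ to the relation $a_i$ times and $[\,\cdot\,,X_i]$ to it
$b_i$ times. Every other nonzero term has some exponent of an $X_i$ or a
$Y_i$ smaller than the chosen term does, so it is killed. What remains is
\[
\aa!\,\bb!\; t^{\,\cc\cdot(\aa+\bb)}\, p_{\aa,\bb}(t) = 0
\quad \text{in } \End_k(V).
\]
In characteristic zero, the left side is a nonzero polynomial in $t$ of
degree at most $2r(c_1+\cdots+c_n)+r = qr$. However, the minimal
polynomial of $t$ on $V$ is a power of $t$ of degree greater than $qr$.
This is a contradiction.
\end{proof}

\section{The Dimension Bound}

It remains to compare the estimates at a point which lies on only one
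component.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $k$ is algebraically closed. Indeed, extending
scalars to $\bar k$ replaces $\gr(M)$ by $\bar k \otimes_k \gr(M)$. Since
$\bar k \otimes_k S$ is integral over $S$, each component of the old
support lies under a component of the new support of the same dimension.

Let $Z$ be a component of dimension $d$, and choose a closed point
$P \in Z$ lying on no other component. Given $r \geq 1$, consider the
truncation $V = V_{Cqr+1}$ at $P$. The operator $t$ is nilpotent on $V$,
and $t^{qr}V \neq 0$ by Lemma~\ref{artin-rees}. Lemmas~\ref{joseph}
and~\ref{upper} now give
\[
(r+1)^{2n+1} \leq \dim_k \End_k(V) = (\dim_k V)^2 = O(r^{2d+2}).
\]
Letting $r \to \infty$, we get $2n+1 \leq 2d+2$. Since $d$ and $n$ are
integers, $d \geq n$.
\end{proof}

\begin{remark}
The estimates of Section~3 do not use the grading of $\tM$. The same
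proof therefore shows that, if $L$ is any finitely generated
$\tA$-module on which $t$ is injective, then each component of the
support of $L/tL$ has dimension at least $n$.
\end{remark}

\end{document}
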